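# A one-tableau proof of Chappell's theorem on polyunsaturated graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chappell determined the possible Greene–Kleitman sequences of polyunsaturated graphs and posets. We give a short proof without induction, in which the required graph is read off one explicit tableau. The construction works for every nonincreasing sequence, so it also determines exactly which pairs of simultaneous saturations a given sequence forces.

## 1. Introduction

All graphs are finite and simple. Let $\alpha_k(G)$ be the largest size of a union of $k$ independent sets of $G$, with $\alpha_0=0$. If $G$ has clique number $c$, put
$$\Delta\alpha(G)=(\alpha_1-\alpha_0,\ \dots,\ \alpha_c-\alpha_{c-1}).$$
A clique meets an independent set at most once. So every partition $\mathcal C$ of $V(G)$ into cliques satisfies
$$\alpha_k(G)\ \le\ m_k(\mathcal C):=\sum_{C\in\mathcal C}\min\{k,|C|\}.$$
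The partition is *$k$-saturated* if equality holds.

A graph is *strong Greene–Kleitman* (SGK) if, for every $k\ge1$, every induced subgraph has a clique partition that is both $k$- and $(k+1)$-saturated. An SGK graph with clique number $c$ is *polyunsaturated* if no clique partition is both $k$- and $l$-saturated for any $k\ge 1$ and $k+2\le l<c$.

### Previous results

Greene and Kleitman [4] proved that every comparability graph is SGK; see also the survey [1]. They gave a six-element poset with no partition that is both 1- and 3-saturated. West [5] constructed polyunsaturated posets of every height $c\ge4$, with width exponential in $c$. Chappell then proved the following characterization.

**Theorem 1** (Chappell [2, Theorem 3.3]). *Let $b=(b_1,\dots,b_c)$ be a nonincreasing sequence of positive integers. There is a polyunsaturated SGK graph $G$ with clique number $c$ and $\Delta\alpha(G)=b$ if and only if $b_2>b_3>\dots>b_{c-1}$. Moreover, both $G$ and its complement may be required to be comparability graphs.*

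Chappell's proof is the only earlier one I know of. It builds and analyses a poset for the smallest admissible sequence of each length, and reaches the other sequences by induction on $\sum b_i$.

### What is new

We give one direct construction for all $b$. It yields a simpler proof of Theorem 1, and in fact proves the following stronger statement.

**Theorem 2.** *Let $b=(b_1,\dots,b_c)$ be any nonincreasing sequence of positive integers. There is a graph $G_b$ with clique number $c$ and $\Delta\alpha(G_b)=b$ such that $G_b$ and its complement are comparability graphs and, for $1\le k<l<c$, the following are equivalent:*

1. *$b_{k+1}=b_l$;*
2. *every SGK graph with $\Delta\alpha=b$ has a clique partition that is both $k$- and $l$-saturated;*
3. *$G_b$ has such a partition.*

Theorem 1 follows at once. The condition $b_2>\dots>b_{c-1}$ says exactly that (1) fails whenever $l\ge k+2$. If the condition holds, $G_b$ is polyunsaturated. If it does not, then by (2) no SGK graph with $\Delta\alpha=b$ is polyunsaturated.

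The only outside result we use is the Greene–Kleitman theorem stated above. As in [2], it is needed only to know that the constructed comparability graph is SGK. This gives (2)⇒(3).

## 2. Proof of Theorem 2

### The implication (1)⇒(2)

Take a clique partition $\mathcal C$ that is $k$- and $(k+1)$-saturated. The difference $m_j(\mathcal C)-m_{j-1}(\mathcal C)$ counts the parts of size at least $j$, so it is nonincreasing in $j$. At $j=k+1$ it equals $b_{k+1}$. Hence, if $b_{k+1}=b_l$,
$$m_l(\mathcal C)\le m_k(\mathcal C)+(l-k)\,b_{k+1}=\alpha_k+b_{k+1}+\dots+b_l=\alpha_l ,$$
and $\mathcal C$ is also $l$-saturated.

### The construction

Draw the Ferrers diagram of $b$ with rows numbered upward, so that row $h$ consists of the cells $(x,h)$ with $1\le x\le b_h$. Move the cell $(b_c,c)$ to the position $(b_1,0)$, and call the resulting set of cells $P$. The *spine* consists of the cells
$$s_h=(b_{h+1},h),\qquad 0\le h<c .$$
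Give a cell $p$ of row $h$ the label
$$f(p)=\begin{cases} h-c&\text{if $p$ is left of $s_h$, or if $h=c$,}\\ h&\text{if $p=s_h$,}\\ \infty&\text{if $p$ is right of $s_h$.}\end{cases}$$
For $b=(6,4,3,2,2)$ this gives the following tableau, with the spine boxed.

$$\begin{array}{c|cccccc}
\text{row }5&0\\
\text{row }4&-1&\boxed{4}\\
\text{row }3&-2&\boxed{3}&\infty\\
\text{row }2&-3&-3&\boxed{2}&\infty\\
\text{row }1&-4&-4&-4&\boxed{1}&\infty&\infty\\
\text{row }0&&&&&&\boxed{0}
\end{array}$$

Labels weakly increase along rows. They also strictly increase up columns. Indeed, a cell of row $h$ with a cell directly above it is either left of $s_h$ or equal to $s_h$. In the first case its label is less than every label in row $h+1$. In the second case $h+1<c$, and the cell above ends its row, so has label $h+1$ or $\infty$.

Write $x(p)$ for the column of $p$, and define a strict partial order on $P$ by
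$$p\prec q\iff x(q)\le x(p)\ \text{ and }\ f(p)<f(q).$$
Let $G_b$ be its comparability graph, so cliques are chains and independent sets are antichains. The columns and the spine are chains. Moving left and then down never increases a label, so
$$p\prec q\ \Longrightarrow\ q\text{ lies in a higher row than }p. \tag{R}$$
In particular, the rows are antichains.

Two distinct cells are incomparable exactly when they can be named $p,q$ so that $x(q)<x(p)$ and $f(q)\le f(p)$. This relation is transitive, so the complement of $G_b$ is also a comparability graph.

### The sequence of $G_b$

Rows $0$ and $c$ together form an antichain, since all their labels are $0$. Thus $P$ is a union of $c$ antichains, and $\alpha_c=|P|=b_1+\dots+b_c$. The spine has $c$ cells, so the clique number is $c$.

Now let $1\le k<c$, and let $F$ be the union of rows $1,\dots,k$. Every chain $C$ satisfies $|C\cap F|\le\min\{k,|C|\}$, with equality exactly when $C$ lies in $F$ or meets all $k$ of its rows. So a chain partition $\mathcal C$ has $m_k(\mathcal C)=|F|$ if and only if
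$$\text{every chain of $\mathcal C$ with a cell outside rows $1,\dots,k$ meets each of these rows.}\tag{$*_k$}$$

Such a partition exists. Take the columns to the left of $s_k$, together with the chain that follows the spine from $s_0$ to $s_k$ and then goes straight up to the top of that column. These chains are disjoint, each meets all of rows $1,\dots,k$, and they cover $P\setminus F$. Add the remaining cells as singletons.

For this partition, $|F|\le\alpha_k\le m_k(\mathcal C)=|F|$. Hence $\alpha_k=b_1+\dots+b_k$, which proves $\Delta\alpha(G_b)=b$. It also follows that a chain partition is $k$-saturated exactly when it satisfies $(*_k)$.

### The implication (3)⇒(1)

Suppose that $\mathcal C$ satisfies $(*_k)$ and $(*_l)$, where $1\le k<l<c$, but $b_{k+1}>b_l$. The column of $s_k$ then meets row $k+1$ and misses row $l$. So its top cell $r$ lies in a row $h$ with $k<h<l$. As no cell is above $r$, we have $x(r)>b_{h+1}$, so $f(r)=\infty$.

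- By $(*_k)$ and (R), the chain containing $r$ has a cell $p\prec r$ in row $k$. This cell is weakly right of $s_k$ and has a finite label. So $p=s_k$.
- By $(*_l)$ and (R), the chain containing $s_0$ has cells $s_0\prec p'\prec q$, with $p'$ in row $k$ and $q$ in row $l$. Then $0<f(p')<\infty$. So $p'=s_k$.

Thus $r$ and $q$ both lie in the chain containing $s_k$. Since $q$ is in a higher row, (R) gives $r\prec q$. This is impossible, because $f(r)=\infty$. ∎

## 3. Comparison and credit

**What has been removed.** The table lists the steps of the sufficiency proof in [2] and what takes their place.

| In [2] | Here |
|---|---|
| Recursive definition of the posets $P_j$ | One labelling rule |
| Lower bounds on the $b_i$, then induction on $\sum b_i$, with height, dimension, sequence and polyunsaturation rechecked at each step | Not needed |
| Separate treatment of $c<3$ | Not needed |
| Two linear extensions, a check of their intersection, and the Dushnik–Miller theorem | Reversing an inequality in the definition of $\prec$ |
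| The strong Sperner property and the list of rank sizes | One chain partition for each $k$; the row sizes are prescribed |
| A forcing lemma in three cases ($k=1$, $2\le k\le j$, $k=j+1$) | One argument for all $k<l$ |

**What is inherited.** For the smallest admissible sequence $(c-2,c-2,c-3,\dots,2,1,1)$, our poset is Chappell's $P_{c-2}$, in general with extra relations among the negatively labelled cells. The saturated partition above extends his, and the idea of following the chain through the bottom element is also his. The proof of (1)⇒(2) is the concavity argument of [4, Lemma 3.7] and [2, Lemma 3.2], written as one inequality. For $b=(2,2,1,1)$ the construction gives the six-element example of Greene and Kleitman.

**Why a tableau.** This remark is not used in the proof. Deleting $s_0$ leaves a semistandard tableau. Schensted row insertion of the label $0$ bumps exactly $s_1,\dots,s_{c-1}$ and restores the cell $(b_c,c)$. The spine is therefore a bumping path, and the equality $\Delta\alpha(G_b)=b$ is what Greene's theorem on Robinson–Schensted shapes [3] predicts.
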